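\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\title[Developable Surfaces and Ideal Cones in $\boldsymbol{H}^3$]{%
  Short Proofs for Developable Surfaces\\
  and Ideal Cones in the Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{introtheorem}{Theorem}
 \renewcommand{\theintrotheorem}{\Roman{introtheorem}}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Hy}{\boldsymbol{H}}
\newcommand{\Lo}{\boldsymbol{L}}
\newcommand{\LH}{L\Hy^3}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gr}{\mathcal{G}^{\mathfrak{r}}}
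\newcommand{\Gi}{\mathcal{G}^{\mathfrak{i}}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
 We give short, self-contained proofs of two theorems of Honda:
 developable surfaces with complete rulings in the hyperbolic $3$-space
 correspond to null-causal curves in the space of oriented geodesics,
 and the real-analytic ones of exponential type are ideal cones.
 For the second theorem, our proof needs the hypothesis on the
 mean curvature only on one open set.
\end{abstract}
\maketitle

\section*{Introduction}

An isometric immersion of codimension one between simply connected space
forms of equal curvature is a cylinder if the curvature is zero
\cite{HN,Massey}, and is totally geodesic if the curvature is
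positive \cite{OS}.
Negative curvature allows many more immersions, which were studied by
Nomizu \cite{Nomizu}, Ferus \cite{Ferus}, Alexander and Portnoy \cite{AP},
and Abe and Haas \cite{AbeHaas}.
By the Gauss equation, an isometric immersion of $\Hy^2$ into $\Hy^3$ is
{\it extrinsically flat}: the product of its principal curvatures is zero.
Ruled surfaces with this property are called {\it developable}.

Honda \cite{Honda} regarded such surfaces as curves in the space $\LH$ of
oriented geodesics.
This space carries two invariant neutral metrics $\Gr$ and $\Gi$,
the real and imaginary parts of a complex symmetric tensor $\G$
(cf.\ \cite{Salvai,GG}).
In this paper, we give simpler proofs of the two main theorems of
\cite{Honda}. The first is proved in Section~\ref{sec:null}.

\begin{introtheorem}\label{thm:null}
 The locus of a smooth curve $\alpha$ in $\LH$ is an immersed developable
 surface if and only if $\alpha$ is regular, $\Gi$-null and $\Gr$-causal,
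 that is,
 \[
   \alpha'\neq 0,\qquad \Gi(\alpha',\alpha')=0,\qquad
   \Gr(\alpha',\alpha')\leq 0
 \]
 everywhere. Every developable surface generated by complete geodesics
 is the locus of such a curve.
\end{introtheorem}

\noindent
The proof in \cite{Honda} computes the unit normal field for a general
position of the ruling. We move the ruling to the origin of the
coordinates of $\LH$, where all nonlinear terms drop out.
The theorem then becomes a statement about one function
$e^t b-e^{-t}a$ with $a,b\in\C$.

An {\it ideal cone\/} is a complete developable surface whose rulings
have a common endpoint on the ideal boundary.
A complete extrinsically flat surface is {\it of exponential type\/}
if it has non-umbilic points and, along each asymptotic curve through
such points, its mean curvature is a constant multiple of $e^t$ or of
$e^{-t}$, where $t$ is the arc length.
Honda's second theorem is the last assertion of the following,
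which is proved in Section~\ref{sec:cone}.

\begin{introtheorem}\label{thm:cone}
 Let $f$ be a complete real-analytic extrinsically flat surface in $\Hy^3$.
 Suppose that, in some non-empty open set of non-umbilic points,
 the mean curvature is a constant multiple of $e^t$ or of $e^{-t}$
 along each asymptotic curve. Then $f$ is an ideal cone.
 In particular, this conclusion holds for all real-analytic developable
 surfaces of exponential type.
\end{introtheorem}

\noindent
The proof in \cite{Honda} uses a hyperbolic version of Massey's lemma
and the structure of the umbilic set to build global coordinates.
It then finds a horocycle on the surface and computes its curvature,
torsion and Frenet frame in $\Hy^3$.
None of these steps is needed here.
Near one non-umbilic point, the Codazzi equation produces a fixed null
vector $\ell$ orthogonal to the unit normal $\nu$.
The equation $\inner{\nu}{\ell}=0$ makes sense at umbilic points too,
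so it spreads over the surface by analyticity, and it defines a cone.
We do not even assume that the surface is ruled.

The ingredients are classical.
Portnoy \cite{Portnoy} characterized developable surfaces by the linear
dependence of three vectors along a directrix (see also \cite{dSdS}).
Salvai \cite[Proposition~4]{Salvai} showed that the same condition
describes the null curves of one of the invariant metrics.
Godoy and Salvai \cite[proof of Theorem~3.2]{GS} related the sign of the
other metric to the zeros of a Jacobi field.
These results also lead to Theorem~\ref{thm:null}, once the metrics are
expressed by Jacobi fields. Our function $e^tb-e^{-t}a$ is such a field,
but reading it off in coordinates makes that translation unnecessary.
As for Theorem~\ref{thm:cone}, the identity \eqref{eq:splitting} below
is the surface case of the standard equation for the splitting tensor,
which is used to recognize cones in higher dimensions,
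for instance in \cite[Proposition~5]{DKSV}.
The null vector that we differentiate already appears in the last step of
Honda's proof. The saving comes from applying the Codazzi equation
to it directly, and from continuing the equation $\inner{\nu}{\ell}=0$
instead of the rulings.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Surfaces in the hyperbolic $3$-space}

Let $\Lo^4$ be the space of $2\times2$ Hermitian matrices with the
Lorentz metric $\inner{p}{p}=-\det p$, and let
\[
  \Hy^3=\{p\in\Lo^4 \mid \det p=1,\ \trace p>0\}.
\]
An element $g\in\SL(2,\C)$ acts isometrically by $p\mapsto gpg^*$.
The ideal boundary $\partial\Hy^3$ is the set of null lines in $\Lo^4$.
We identify the line spanned by $uu^*$, where $u={}^t(u_1,u_2)\neq0$,
with $u_1/u_2\in\C\cup\{\infty\}$.
Then $\SL(2,\C)$ acts on $\partial\Hy^3$ by M\"obius transformations.
For a unit vector $v\in T_p\Hy^3$, the geodesic
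$\gamma(t)=p\cosh t+v\sinh t$ has the endpoints
\begin{equation}\label{eq:ends}
  \gamma_{\pm}=\R(p\pm v)\qquad (t\to\pm\infty).
\end{equation}
We also use the upper half-space model
$\{(z,r)\in\C\times\R\mid r>0\}$, with the metric $(|dz|^2+dr^2)/r^2$.

A {\it surface\/} is a smooth immersion $f:\Sigma\to\Hy^3$ of a connected
$2$-manifold. Tangent vectors of $\Sigma$ are identified with their
images in $\Lo^4$.
Let $\nu$ be a local unit normal field, $A=-d\nu$ the shape operator,
$K_{\rm ext}=\det A$ the extrinsic curvature, and
$H=\frac12\trace A$ the mean curvature.
With the Levi-Civita connection $\nabla$ of $\Sigma$,
the Gauss formula and the Codazzi equation read
\begin{gather}
  dZ(Y)=\nabla_YZ+\inner{AY}{Z}\nu+\inner{Y}{Z}f, \label{eq:Gauss}\\
  (\nabla_YA)Z=(\nabla_ZA)Y \label{eq:Codazzi}
\end{gather}
for tangent vector fields $Y$ and $Z$.

\subsection{The invariant metrics on the space of geodesics}

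An oriented geodesic is determined by its endpoints, so $\LH$ is the
manifold of pairs $(\gamma_-,\gamma_+)$ of distinct points of
$\partial\Hy^3$. As in \cite{GG,Honda}, we use the coordinates
\[
  \mu_1=-\gamma_-,\qquad \mu_2=1/\bar\gamma_+
  \qquad\text{on}\quad
  \mathcal U=\{\gamma_-\neq\infty,\ \gamma_+\neq0\},
\]
and set
\begin{equation}\label{eq:G}
  \G=\Gr+i\Gi
  =\frac{4\,d\mu_1\,d\bar\mu_2}{(1+\mu_1\bar\mu_2)^2}
  =\frac{4\,d\gamma_-\,d\gamma_+}{(\gamma_+-\gamma_-)^2}.
\end{equation}
The last expression is unchanged by $z\mapsto az+b$ and by $z\mapsto1/z$.
Hence $\G$ extends to an $\SL(2,\C)$-invariant tensor on all of $\LH$.

The element
\[
  g=\frac{1}{\sqrt{1+\mu_1\bar\mu_2}}
  \begin{pmatrix}1&-\mu_1\\ \bar\mu_2&1\end{pmatrix}\in\SL(2,\C)
\]
sends $0$ to $-\mu_1$ and $\infty$ to $1/\bar\mu_2$.
Applying it to the unit speed geodesic $\diag(e^t,e^{-t})$,
which runs from $0$ to $\infty$, we see that the geodesic with
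coordinates $(\mu_1,\mu_2)$ is
\begin{equation}\label{eq:geodesic}
  t\longmapsto\frac{1}{|1+\mu_1\bar\mu_2|}
  \begin{pmatrix}
    e^t+e^{-t}|\mu_1|^2 & e^t\mu_2-e^{-t}\mu_1\\
    e^t\bar\mu_2-e^{-t}\bar\mu_1 & e^t|\mu_2|^2+e^{-t}
  \end{pmatrix}.
\end{equation}

\section{Null-Causal Curves and Developable Surfaces}
\label{sec:null}

In this section, we first fix the terminology for ruled surfaces.
Then we deduce Theorem~\ref{thm:null} from a computation along a
single ruling (Proposition~\ref{prop:ruling}).

\subsection{The locus of a curve}

\begin{definition}[Developable surfaces]\label{def:dev}
A surface is {\it ruled\/} if each of its points has local coordinates
$(s,t)$ in which
\begin{equation}\label{eq:ruled}
  f(s,t)=c(s)\cosh t+v(s)\sinh t,
\end{equation}
where $c$ is a smooth curve in $\Hy^3$ and $v$ is a smooth unit vector
field along $c$. It is {\it developable\/} if, in addition,
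$K_{\rm ext}=0$. It is {\it generated by complete geodesics\/} if it is
parametrized by \eqref{eq:ruled} on $I\times\R$ for an interval $I$.
\end{definition}

The $t$-curves of a map \eqref{eq:ruled} on $I\times\R$ form a smooth
curve $\alpha:I\to\LH$. We call the map the {\it locus\/} of $\alpha$,
whether or not it is an immersion.
Every smooth curve $\alpha$ has a locus: take as $c(s)$ the point of
$\alpha(s)$ nearest to a fixed point.
Two loci of $\alpha$ differ only by a smooth change of parameter
$t\mapsto t+t_0(s)$.
Where $\alpha=(\mu_1(s),\mu_2(s))$ lies in $\mathcal U$, its locus is given
by \eqref{eq:geodesic}. This is the representation formula of
\cite[Proposition~3.6]{Honda}.

\subsection{Proof of Theorem \ref{thm:null}}

\begin{proposition}\label{prop:ruling}
Let $f$ be the locus of a smooth curve $\alpha:I\to\LH$.
Fix $s_0\in I$ and put $q=\G(\alpha'(s_0),\alpha'(s_0))\in\C$.
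\begin{enumerate}
\item The map $f$ is an immersion at all points of the ruling $s=s_0$
  if and only if $\alpha'(s_0)\neq0$ and $q$ is not a positive real number.
\item At an immersed point of this ruling, $K_{\rm ext}=0$ if and only if
  $q$ is real.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\SL(2,\C)$ is transitive on $\LH$ and preserves $\G$,
we may assume that $\mu_1(s_0)=\mu_2(s_0)=0$ and that $f$ is given by
\eqref{eq:geodesic} for $s$ near $s_0$. Put
\[
  a=\mu_1'(s_0),\qquad b=\mu_2'(s_0),\qquad w(t)=e^tb-e^{-t}a.
\]
Then $q=4a\bar b$ by \eqref{eq:G}.
The terms $\mu_1\bar\mu_2$, $|\mu_1|^2$ and $|\mu_2|^2$ in
\eqref{eq:geodesic} vanish to second order at $s_0$, so along the ruling
\[
  f=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
  f_t=\begin{pmatrix}e^t&0\\0&-e^{-t}\end{pmatrix},\qquad
  f_s=\begin{pmatrix}0&w\\ \bar w&0\end{pmatrix}.
\]
The off-diagonal Hermitian matrices are orthogonal to the diagonal ones.
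The upper right entry identifies them isometrically with the Euclidean
plane $\C$.

(1) The map $f$ fails to be an immersion at $(s_0,t)$ exactly when
$w(t)=0$, that is, when $a=e^{2t}b$.
This equation has a real solution $t$ if and only if $a=b=0$ or
$a\bar b$ is a positive real number.

(2) In the plane $\C$ we have $f_s=w$, $f_{st}=\dot w=e^tb+e^{-t}a$ and
$\nu=iw/|w|$. Hence
\[
  \inner{f_{tt}}{\nu}=\inner{f}{\nu}=0,\qquad
  \inner{f_{st}}{\nu}=\frac{\Im(\dot w\bar w)}{|w|}
  =\frac{2\Im(a\bar b)}{|w|}=\frac{\Im q}{2|w|}.
\]
The first fundamental form has determinant $|w|^2$, and so
$K_{\rm ext}=-(\Im q)^2/(4|w|^4)$.
\end{proof}

By Proposition~\ref{prop:ruling}, the locus of $\alpha$ is an extrinsically
flat immersion if and only if, for every $s$, the vector $\alpha'(s)$ is
nonzero and $\G(\alpha'(s),\alpha'(s))$ is real and non-positive.
This is the first assertion of Theorem~\ref{thm:null}.
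The second follows, since a surface generated by complete geodesics is
the locus of the curve formed by its rulings. \qed

\section{The Mean Curvature and the Vertex of an Ideal Cone}
\label{sec:cone}

In this section, we prove Theorem~\ref{thm:cone} by means of two lemmas,
independently of Section~\ref{sec:null}.
The first finds the vertex, and the second recovers the cone from its vertex.
Afterwards, we discuss surfaces which are merely smooth.

\subsection{Finding the vertex}

On an extrinsically flat surface, the umbilic points are the zeros of $H$.
Near any other point there is a smooth orthonormal tangent frame $X,T$ with
\[
  AX=2HX,\qquad AT=0.
\]
The {\it asymptotic curves\/} are the integral curves of $T$.
The vector $f+T$ is nonzero and null.
By \eqref{eq:ends}, it represents the ideal point towards which $T$ points.

\begin{lemma}\label{lem:vertex}
At the non-umbilic points of an extrinsically flat surface,
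\[
  d(f+T)(T)=f+T,\qquad d(f+T)(X)=\Bigl(1-\frac{TH}{H}\Bigr)X.
\]
\end{lemma}

\begin{proof}
Since the frame is orthonormal, $\nabla_XT$ is a multiple of $X$ and
$\nabla_TX$ is a multiple of $T$.
Thus the Codazzi equation $(\nabla_XA)T=(\nabla_TA)X$ becomes
\[
  -H\,\nabla_XT=(TH)X+H\,\nabla_TX .
\]
Its $T$-component gives $\nabla_TX=0$, which is equivalent to
$\nabla_TT=0$. Together with its $X$-component, we obtain
\begin{equation}\label{eq:splitting}
  \nabla_TT=0,\qquad \nabla_XT=-\frac{TH}{H}\,X .
\end{equation}
Now \eqref{eq:Gauss} gives $dT(T)=f$ and $dT(X)=-(TH/H)X$,
while $df(T)=T$ and $df(X)=X$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $f:\Sigma\to\Hy^3$ be a complete extrinsically flat surface.
If $\inner{\nu}{\ell}=0$ on $\Sigma$ for a fixed null vector $\ell\neq0$,
then $f$ is an ideal cone with vertex $\R\ell$.
\end{lemma}

\begin{proof}
Let $V$ be the unit vector field on $\Hy^3$ pointing towards $\R\ell$.
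By \eqref{eq:ends}, $p+V_p$ is a multiple of $\ell$ for each $p$,
so $\inner{\nu}{V_f}=0$.
Thus $V$ induces a unit vector field on $\Sigma$,
whose flow is defined for all time because $\Sigma$ is complete.

Take the upper half-space model in which $\R\ell=\infty$.
There the flow of $V$ is $(z,r)\mapsto(z,e^tr)$.
Hence $\Gamma=\{r\circ f=1\}$ is a smooth curve in $\Sigma$ which meets
each orbit exactly once, and transversally.
So the flow gives a diffeomorphism $\Gamma\times\R\to\Sigma$,
under which $f(s,t)=(z(s),e^t)$.
The $t$-curves are complete geodesics ending at $\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cone}}

Inside the given open set, choose a connected open set $U\neq\emptyset$
on which the frame $X,T$ is defined.
By hypothesis, the continuous function $TH/H$ takes only the values
$\pm1$ on $U$. Replacing $T$ by $-T$ if needed, we have $TH=H$ on $U$.
By Lemma~\ref{lem:vertex}, every derivative of $f+T$ is then a multiple of
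$f+T$. So $f+T$ spans a fixed null line $\R\ell$ on $U$.

Since $\nu$ is orthogonal to $f$ and $T$, the function
$\inner{\nu}{\ell}^2$ vanishes on $U$.
This function does not depend on the sign of $\nu$, so it is defined and
real-analytic on the whole connected surface.
Hence it vanishes identically, and $f$ is an ideal cone by
Lemma~\ref{lem:cone}. \qed

\begin{remark}\label{rem:converse}
In the upper half-space, the vertical cylinder over a plane curve of
Euclidean curvature $\kappa$ has principal curvatures $0$ and $r\kappa$,
and $r=e^t$ along its rulings.
So, conversely, an ideal cone which is not totally umbilic is of
exponential type (cf.\ \cite[Proposition~4.4]{Honda}).
\end{remark}

\subsection{Smooth surfaces}

In \cite{Honda}, the real-analytic theorem is deduced from a statement on
smooth surfaces, \cite[Proposition~4.7]{Honda}.
We did not need that statement, but the same two lemmas prove it.

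\begin{proposition}\label{prop:smooth}
Let $f$ be a surface of exponential type which is developable in the sense
of Definition~$\ref{def:dev}$. If its non-umbilic points are dense,
then $f$ is an ideal cone.
\end{proposition}

\begin{proof}
On a connected chart as in \eqref{eq:ruled}, complete $T=f_t$ to an
orthonormal frame $X,T$.
From $\inner{AT}{T}=0$ and $\det A=0$ we get $AT=0$.
By \eqref{eq:splitting}, the continuous function
$\inner{\nabla_XT}{X}$ takes the values $\pm1$ on a dense set,
so it is constant.
After reversing $t$ if needed, $TH=H$ at all non-umbilic points of the chart.
By Lemma~\ref{lem:vertex} and continuity, the line $\R(f+T)$ is
constant on the chart.

Two overlapping charts share a non-umbilic point, where the unit vector
$T$ is determined by $AT=0$ and $TH=H$.
So all charts give the same null line, and Lemma~\ref{lem:cone} applies.
\end{proof}

Honda \cite[Example~4.8]{Honda} showed that analyticity is necessary in
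Theorem~\ref{thm:cone}, by joining two ideal cones through a planar piece.
The following variant shows that Proposition~\ref{prop:smooth} needs the
rulings to vary smoothly.

\begin{example}\label{ex:glued}
Write $z=x+iy$ in the upper half-space.
Let $\phi$ be a smooth function with $\phi(x)=0$ for $x\leq0$ and
$\phi''(x)>0$ for $x>0$, and set
\[
  S_+=\{y=\phi(x),\ x\geq0\},\qquad
  \rho(x,y,r)=\frac{(-x,y,r)}{x^2+y^2+r^2}.
\]
The isometry $\rho$ preserves the plane $y=0$ and the $r$-axis.
It exchanges the half-spaces $x\geq0$ and $x\leq0$,
and also the ideal points $0$ and $\infty$.
Both $S_+$ and $\rho(S_+)$ have contact of infinite order with the plane
$y=0$ along the $r$-axis.
So $S=S_+\cup\rho(S_+)$ is a smooth, properly embedded,
and hence complete surface.

By Remark~\ref{rem:converse}, $S$ is extrinsically flat and of exponential
type, and its umbilic set is the $r$-axis.
The only common endpoint of its asymptotic curves is $\infty$ in $x>0$,
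and $0$ in $x<0$. Thus $S$ is not an ideal cone.
\end{example}

By Proposition~\ref{prop:smooth}, this surface has no smooth ruled
parametrization near some of its points
(see \cite{Ushakov} for the same phenomenon in Euclidean space).
So the statement that complete extrinsically flat surfaces are ruled
\cite[Proposition~3.2]{Honda} does not supply smooth coordinates
\eqref{eq:ruled} at umbilic points.
Our proof of Theorem~\ref{thm:cone} uses neither that statement nor
such coordinates.

\end{document}
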